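\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Jac}{\mathscr{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\p}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\cor}[1]{\langle #1\rangle}
\renewcommand{\arraystretch}{1.2}

\title[Global mirror symmetry via the quantum connection]{Global mirror symmetry for simple elliptic singularities via the quantum connection}
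\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A classical mirror theorem compares Gromov--Witten (GW) theory with a B-model near one boundary point of its moduli space. Chiodo and Ruan \cite{CR} proposed a global picture, in which other special points of the same moduli space correspond to Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR}. Milanov and Shen \cite{MS} proved two theorems of this kind for simple elliptic singularities by explicit computation, and asked for a more conceptual argument. We give a short proof of both theorems. It extracts the mirror polynomial from the A-model, so that no B-model correlator has to be computed.

\subsection{The special limits}
Give $X_1,X_2,X_3$ the degrees $q_i=1/a_i$, where
\[
(a_1,a_2,a_3)=(3,3,3),\quad (4,4,2),\quad\text{or}\quad(6,3,2).
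\]
An \emph{invertible simple elliptic singularity} (ISES) is a polynomial $W=\sum_{i=1}^3\prod_jX_j^{a_{ij}}$ of degree $1$ with an isolated critical point and an invertible exponent matrix $E_W=(a_{ij})$. Its Milnor number is $\mu=8,9,10$ respectively. Table \ref{tab:ises} lists the thirteen possibilities. The transposed matrix defines a polynomial $W^T$, whose group of diagonal symmetries is denoted by $G_{W^T}$.

\begin{table}[ht]
\centering
\caption{The thirteen polynomials}\label{tab:ises}
\begin{tabular}{|l|l|l|}
\hline
$\mu=8$&$\mu=9$&$\mu=10$\\ \hline
$X_1^3+X_2^3+X_3^3$&$X_1^4+X_2^4+X_3^2$&$X_1^6+X_2^3+X_3^2$\\
$X_1^2X_2+X_2^2X_3+X_3^2X_1$&$X_1^3X_2+X_2^3X_1+X_3^2$&$X_1^3X_3+X_2^3+X_3^2$\\
$X_1^2X_2+X_2^2X_3+X_3^3$&$X_1^3X_2+X_2^4+X_3^2$&$X_1^4X_2+X_2^3+X_3^2$\\
&$X_1^3X_2+X_2^2X_3+X_3^2$&\\ \hline
$X_1^2X_2+X_2^3+X_3^3$&$X_1^2X_3+X_2^4+X_3^2$&\\
$X_1^2X_2+X_2^2X_1+X_3^3$&&\\ \hline
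\end{tabular}
\end{table}

Fix a \emph{marginal monomial} $\phi$, that is, a monomial of degree $1$ which is nonzero in the Jacobi algebra $\Jac_W$. Put $W_\si=W+\si\phi$. For all but finitely many $\si$, the equation $W_\si=0$ defines an elliptic curve $E_\si$ in a weighted projective plane. We write $j(\si)$ for its $j$-invariant and
\[
\pi_A(\si)=\int_A\operatorname{Res}\frac{d^3X}{dW_\si},\qquad A\in H_1(E_\si,\C),
\]
for its periods. Each flat family of cycles $A$ determines a primitive form, hence a Frobenius structure on the miniversal deformation of $W_\si$. Givental's formula then gives ancestor correlators of all genera. This is the Saito--Givental theory.

The \emph{special limit points} are $\si=0$, $\si=\infty$, and the values at which $E_\si$ is singular. We use the same cycles as \cite{MS}; each is specified up to a constant factor.
\begin{itemize}
\item At $\si=0$ we require $\pi_A'(0)=0$.
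\item At a pole of $j$ we take the vanishing cycle.
\item For $W=X_1^6+X_2^3+X_3^2$ at $\si=\infty$ we take the eigenvector of the monodromy with $\pi_A\sim\si^{-1/4}$.
\end{itemize}

\begin{definition}\label{def:limit}
Consider the Saito--Givental correlators along the marginal family $W_\si$, for a suitable scaling of $A$ and in a suitable flat frame. A special limit point is
\begin{itemize}
\item[a)] an \emph{FJRW point} for $(W',G')$ if they tend to the FJRW ancestor correlators of $(W',G')$;
\item[b)] a \emph{GW point} for an orbifold $\mathcal X$ if they are the series $\sum_d\cor{\cdots}^{\mathcal X}_{g,m,d}\,q^d$ of GW ancestor correlators, where $\log q$ is a flat coordinate and $q$ tends to $0$.
\end{itemize}
Two such points are \emph{isomorphic} if a linear map identifies their limiting theories.
\end{definition}

The two main theorems of \cite{MS} are the following.

\begin{theorem}\label{t1}
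Let $W$ be an ISES with any marginal monomial.
\begin{itemize}
\item[a)] If $W$ is one of the ten polynomials in the upper part of Table \ref{tab:ises}, then $\si=0$ is an FJRW point for $(W^T,G_{W^T})$.
\item[b)] For every $W$, the point $\si=0$ is an FJRW point and $j(0)\in\{0,1728\}$. The isomorphism classes of these points correspond bijectively to the six pairs $(\mu,j(0))$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $W=X_1^{a_1}+X_2^{a_2}+X_3^{a_3}$. Every special limit point is either an FJRW point for some ISES, with $j\in\{0,1728\}$, or a GW point for $\PP^1_{a_1,a_2,a_3}$, with $j=\infty$. Among these points and those of Theorem \ref{t1}, two are isomorphic if and only if they have the same $(\mu,j)$.
\end{theorem}

\begin{remark}
The proof also shows that every pole of $j$ is a GW point, for every ISES and every marginal monomial (Lemma \ref{lem:cusp}).
\end{remark}

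\subsection{The method and earlier work}
Three families were treated first by Krawitz--Shen \cite{KS} and Milanov--Ruan \cite{MR}; see also Satake--Takahashi \cite{ST}. There, and in \cite{MS}, each theory is reduced to a list of correlators, which are evaluated on both sides. In \cite{MS} this takes hypergeometric equations, explicit flat sections and explicit mirror maps, some of them checked by computer. He--Li--Shen--Webb \cite{HLSW} extended the strategy to invertible polynomials without chain variables of weight $1/2$, which covers nine cases of Theorem \ref{t1}\,a). He--Polishchuk--Shen--Vaintrob \cite{HPSV} removed that restriction for the A-model defined by matrix factorizations. Ishibashi--Shiraishi--Takahashi \cite{IST} and Shen--Zhou \cite{SZ} analyze the WDVV equations of orbifold lines directly.

We restrict the quantum product to the span $\sum t_ie_i$ of two or three classes of low degree, and ask only that each $t_i$ be a polynomial in $e_1,e_2,\dots$. A commutator shows that these polynomials are, up to sign, the partial derivatives of one polynomial $V$. A dimension count then shows that the quantum connection \emph{is} the Gauss--Manin connection of $V+\sum t_iX_i$. The theory is determined by $V$ and one more number, which in the B-model is $\pi_A'/\pi_A$. The same two lemmas serve GW theory and FJRW theory. What remains case by case is the FJRW input, essentially one nonzero correlator for each summand of $W$.

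Our hypothesis is a smoothness condition on the spectral cover. Hertling \cite{He} showed that smoothness characterizes the F-manifolds of hypersurface singularities; we need the flat structure as well. Building a mirror from a quantum connection is in the spirit of Iritani's work on toric manifolds \cite{Ir}. The proof of Lemma \ref{lem:unique} combines the uniqueness of Birkhoff factorization, as used by Guest \cite{Gu}, with the reconstruction argument of Kontsevich--Manin \cite{KM}; compare Hertling--Manin \cite{HM}.

Apart from the foundations of the three theories, we quote Teleman's theorem, Chiodo's formula, Krawitz's description of the FJRW ring, and the Mather--Yau theorem. We use no result of \cite{MS} and no mirror theorem for Frobenius manifolds.

\subsection{Plan of the paper}
Section \ref{sec:B} collects the facts about the B-model and reduces everything to genus $0$. Section \ref{sec:A} proves the two general lemmas and checks their hypothesis in GW and FJRW theory. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{sec:zero} and \ref{sec:global}.

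\section{The global B-model}\label{sec:B}

\subsection{Saito's theory}\label{sec:saito}
Put $n=3$ if $\mu=8$ and $n=2$ otherwise. From now on $X=(X_1,\dots,X_n)$, so all variables have degree at most $1/3$. We write $\p_i=\p/\p X_i$ and $dX=dX_1\wedge\dots\wedge dX_n$.

If $n=3$, put $f_\si=W_\si$. If $n=2$, complete the square, $W_\si=(X_3+\cdots)^2+f_\si(X)$. Passing to $f_\si$ changes neither the Jacobi algebra nor Saito's theory. The polynomial $f=f_0$ has $n$ monomials and an invertible exponent matrix, and $\p_\si f_\si|_{\si=0}$ is a multiple of a marginal monomial.

We call a polynomial $V(X)$ \emph{simple elliptic} if it has degree $1$ and an isolated critical point. Its $j$-invariant is that of the curve $V=0$ if $n=3$, and of $V+X_3^2=0$ if $n=2$. Its Jacobian ideal vanishes in degrees below $2/3$, and $\Jac_V$ has Poincar\'e polynomial
\[
P_\mu(u)=\prod_{i=1}^n\frac{1-u^{1-q_i}}{1-u^{q_i}}.
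\]

For a polynomial $V$ over a ring $R$, put
\[
\B(V)=R[X,z]\,dX\Big/\sum_i(z\p_i+\p_iV)R[X,z]\,dX.
\]
A derivation $\p$ of $R$, also denoted by a dot, acts by the Gauss--Manin connection
\begin{equation}\label{eq:GM}
z\nabla_\p[p\,dX]=[(z\dot p+\dot Vp)\,dX].
\end{equation}
Both constructions commute with changes of variables over $R$.

Choose monomials $\phi_\alpha$ forming a basis of the part of $\Jac_f$ of degree below $1$. The deformation $F=f_\si+\sum s_\alpha\phi_\alpha$ is miniversal at $\si=0$, hence at all but finitely many $\si$. We use the following classical facts.

\begin{itemize}
\item[(S1)] Over an algebraically closed field of characteristic $0$, simple elliptic polynomials with the same $\mu$ and $j$ differ by a homogeneous change of variables \cite{S74}. In particular, $j$ is nonconstant in a family $V$ for which $\dot V\neq0$ in $\Jac_V$.
\item[(S2)] The periods $\pi_A$ are the solutions of a second order Fuchsian equation, the Picard--Fuchs equation. The class $[dX]\in\B(f_\si)$ satisfies the same equation. The local monodromy is finite where $j$ is finite. At a pole of $j$ it preserves the vanishing cycle up to sign.
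\item[(S3)] Where $\pi_A\ne0$, the form $\omega=dX/\pi_A(\si)$ is primitive \cite{S81,S83}. That is, the product of the Jacobi algebra of $F$ and the residue pairing of $\omega$ define a Frobenius structure on the space of parameters $(\si,s)$, homogeneous for $\deg\si=0$ and $\deg s_\alpha=1-\deg\phi_\alpha$. Moreover, if $\mathcal T$ is the tangent sheaf and $\nabla^{\rm LC}$ the Levi-Civita connection, the \emph{period map}
\[
\mathcal T[z]\longrightarrow\B(F),\qquad v\longmapsto z\nabla_v[\omega],
\]
is an isomorphism. It takes the unit to $[\omega]$, and the operator $z\nabla^{\rm LC}_v+v\bullet$ to $z\nabla_v$.
\end{itemize}

The germ of this structure at $(\si,0)$ depends only on the pair $(f_\si,A)$, up to homogeneous changes of variables. Indeed, two homogeneous miniversal deformations of one polynomial differ by a homogeneous change of the variables and parameters. Its Jacobian with respect to $X$ has degree $0$, so it is a function of $\si$, and it multiplies $dX$ and $\pi_A$ alike.

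\subsection{Higher genus}
Saito's structure is generically semisimple. Givental's formula \cite{Gi} defines each ancestor correlator there as a universal rational function of the pairing, the structure constants and the Euler vector field in a flat frame. Teleman \cite[Theorem 1]{Te} proved that this formula computes the ancestor correlators of every homogeneous cohomological field theory (CohFT) with flat unit and semisimple Frobenius algebra.

\begin{lemma}\label{lem:genus}
For the FJRW theories of Theorem \ref{t1}\,a) at $\si=0$, and for the GW theory of $\PP^1_{a_1,a_2,a_3}$, it suffices to verify Definition \ref{def:limit} for the genus-$0$ correlators without $\psi$-classes, in a frame respecting the grading.
\end{lemma}

\begin{proof}
These theories are homogeneous CohFTs with flat unit. Shift the CohFT to a formal point $\bt$, and regard it as a CohFT over an algebraic closure of the fraction field of $\C[[\bt]]$, respectively $\C[[q,\bt]]$. By the genus-$0$ statement, its structure constants converge and its algebra is semisimple. The field is abstractly isomorphic to $\C$, so Teleman's theorem applies. Thus each Saito--Givental correlator, a quotient of convergent power series, equals the A-model correlator, a formal power series. Such a series converges. Now put $\bt=0$.
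\end{proof}

\section{The A-models: GW theory and FJRW theory}\label{sec:A}

\subsection{Reconstruction}
Let $k$ be a field of characteristic $0$. By a \emph{theory of type $\mu$} we mean a formal Frobenius manifold over $k$ of the following kind. Its state space $H$ is graded, with Poincar\'e polynomial $P_\mu$, unit $\one\in H^0$, and pairing $\eta(a,b)=\cor{\one,a,b}$. Its symmetric correlators $\cor{b_1,\dots,b_m}$, $m\geq3$, vanish unless $\sum\deg b_i=m-2$. For $m\ge4$ they also vanish if some $b_i=\one$. Let $\theta\in H^1$ be the class with $\eta(\one,\theta)=1$.

Write $ab$ for the product at the origin. If $*$ is a list of $m-3$ classes, the WDVV equations express
\begin{equation}\label{eq:wdvv}
\cor{ab,c,d,*}+\cor{a,b,cd,*}-\cor{ac,b,d,*}-\cor{a,c,bd,*}
\end{equation}
through correlators with fewer than $m$ insertions. For $m=4$ the expression is zero.

Choose $e_1,\dots,e_n\in H$ with $\deg e_i=q_i$. Let $\bullet$ be the quantum product at the point $\sum t_ie_i$, and put
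\[
\deg t_i=1-q_i\geq 2/3,\qquad \deg z=1.
\]
The product is homogeneous, hence polynomial in $t$. The operators of the quantum connection,
\[
D_i=z\frac{\p}{\p t_i}+e_i\bullet,
\]
commute with each other and satisfy $[D_i,t_j]=z\delta_{ij}$. They define a map of degree $0$,
\[
\Phi:k[X,z]\longrightarrow H[t,z],\qquad \Phi(p)=p(D_1,\dots,D_n,z)\,\one.
\]
If $\deg p<1$, then $z$ cannot occur, and $\Phi(p)$ is $p$ evaluated at $e_1,\dots,e_n$ in the ring $(H[t],\bullet)$. We write $t_i$ for $t_i\one$.

Suppose that $\Phi(g_i)=c_it_i$ with $g_i\in k[X]$ and $c_i\in k$. Applying $p(D,z)$ gives
\begin{equation}\label{eq:key}
\Phi(g_ip)=c_i\bigl(t_i\Phi(p)+z\Phi(\p_ip)\bigr).
\end{equation}
If also $\Phi(g_j)=c_jt_j$, then computing $\Phi(g_ig_j)$ in two ways gives
\begin{equation}\label{eq:closed}
c_i\,\Phi(\p_ig_j)=c_j\,\Phi(\p_jg_i).
\end{equation}

Let $\Phi_0=\Phi|_{t=0}$. For $p\in k[X]$ of degree $1$, define $L(p)\in k$ by
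\[
\Phi_0(p)=p(e)+L(p)\,z\one,
\]
where $p(e)$ is evaluated with the product at the origin. Since $\Phi(X_ig)=D_i\Phi(g)$, the number $L(X_ig)$ is the coefficient of $t_i\one$ in $\Phi(g)$. For $g=X_jh$ we find it by differentiating $\eta(e_j\bullet\Phi(h),\theta)$ at $t=0$. As $e_j\theta=0$, the result is
\begin{equation}\label{eq:L}
L(X_iX_jh)=\cor{e_i,e_j,h(e),\theta}.
\end{equation}

\begin{definition}
The theory, with the chosen classes $e_i$, is \emph{free} if each $t_i$ is a polynomial in $e_1,\dots,e_n$ in the ring $(H[t],\bullet)$.
\end{definition}

\begin{lemma}\label{lem:potential}
In a free theory, $\Phi$ is bijective, and there is a unique $V\in k[X]$ of degree $1$ with $\Phi(\p_iV)=-t_i$ for all $i$. It is simple elliptic, and $\Phi_0$ induces isomorphisms $\B(V)\cong H[z]$ and $\Jac_V\cong H$. The functional $L$ is determined by $V$ and by its value on one polynomial outside the Jacobian ideal.
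\end{lemma}

\begin{proof}
Choose homogeneous $g_i\in k[X]$ with $\Phi(g_i)=-t_i$. The kernel of $\Phi$ is an ideal, and by \eqref{eq:key} it is stable under every $\p_i$. If it were nonzero, it would contain a nonzero element of $k[z]$, which is absurd. So $\Phi$ is injective. Its source and target have the same Hilbert series,
\[
\frac1{(1-u)\prod(1-u^{q_i})}=\frac{P_\mu(u)}{(1-u)\prod(1-u^{1-q_i})},
\]
so it is bijective.

Now \eqref{eq:closed} gives $\p_ig_j=\p_jg_i$. Hence $g_i=\p_iV$ for a unique $V$ of degree $1$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:t}
t_i\,\Phi(p)=-\Phi\bigl(z\p_ip+(\p_iV)p\bigr).
\end{equation}
Reducing modulo $t$, and then modulo $z$, gives the two isomorphisms. The critical point of $V$ is isolated because $\dim H<\infty$. Finally, \eqref{eq:t} at $t=0$ gives $L(h\,\p_iV)=-\p_ih$ for $\deg h=q_i$. This determines $L$ on the Jacobian ideal, which has codimension $1$ in degree $1$.
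\end{proof}

We call $V$ the \emph{superpotential} of the theory.

\begin{lemma}\label{lem:unique}
Let $H$ and $H'$ be free theories with the same $V$ and $L$. Then $\Psi=\Phi'\Phi^{-1}$ is a constant map $H\to H'$. It identifies all correlators, up to one common nonzero factor.
\end{lemma}

\begin{proof}
The map $\Psi$ has degree $0$ and satisfies $\Psi\one=\one$ and $\Psi D_i=D_i'\Psi$. By \eqref{eq:t} it is $k[t,z]$-linear. For degree reasons, $z$ can enter its matrix only through a term $cz\one$ in $\Psi(\theta)$, with $c\in k$. Since $L=L'$, we have $c=0$. The relation $\Psi D_i=D_i'\Psi$ reads
\[
\Psi\circ(e_i\bullet)=z\,\frac{\p\Psi}{\p t_i}+(e_i'\bullet)\circ\Psi .
\]
So $\Psi$ is constant and intertwines $e_i\bullet$ with $e_i'\bullet$. In particular it is an isomorphism of the algebras at the origin. Since $\dim H^1=1$, it preserves the pairing up to a factor. Remove this factor and identify $H'$ with $H$. The correlators $\cor{a,b,e_{i_1},\dots,e_{i_l}}$ of the two theories now agree.

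Suppose that all correlators with fewer than $m\ge4$ insertions agree, and let $\delta$ be the difference of the $m$-point correlators. We show, by descending induction on $r$, that $\delta$ vanishes whenever at least $r$ arguments are among the $e_i$. This holds for $r=m-2$. Let $r\leq m-3$, and let $*$ contain $r$ of the $e_i$. Use \eqref{eq:wdvv} with $a=e_i$. The second and fourth terms do not contribute, by induction, so
\[
\delta(e_ib,c,d,*)=\delta(b,e_ic,d,*).
\]
The $e_i$ generate $H$. Hence $\delta(b,c,d,*)=\delta(\one,bc,d,*)=0$.
\end{proof}

\subsection{GW theory of the orbifold lines}
The Chen--Ruan cohomology $H$ of $\PP^1_{a_1,a_2,a_3}$ has a basis consisting of $\one$, the point class $\theta$, and twisted classes $\Delta_{ij}$ of degree $j/a_i$, where $1\le i\le3$ and $0<j<a_i$ \cite{CheR}. The genus-$0$ invariants, summed with weights $q^d$, form a theory of type $\mu$ over $K=\C((q))$. We need three of its properties.
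\begin{itemize}
\item At $q=0$ we have $\Delta_{ij}=\Delta_{i1}^j$, and twisted classes at different points have product zero. The class dual to $\Delta_{i1}$ is $a_i\Delta_{i,a_i-1}$.
\item By the divisor equation, an insertion of $\theta$ acts as $q\,d/dq$.
\item The only nonzero degree-$1$ invariant of three twisted basis classes is
\[
\cor{\Delta_{11},\Delta_{21},\Delta_{31}}_{0,3,1}=1.
\]
Indeed, a map of degree $1$ has a marking over each orbifold point, and the grading then fixes the classes. The only such map is the identity, which is unobstructed.
\end{itemize}

\begin{lemma}\label{lem:GW}
With $e_i=\Delta_{i1}$, $1\le i\le n$, this theory is free.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal of elements of positive degree in $(H\otimes K[t],\bullet)$. Let $\mathcal N$ be the part of degree below $1$ in $\mathfrak m/(\mathfrak m^2+\sum Ke_i)$. It is enough to show that $\mathcal N=0$. This space is spanned over $K$ by the $\Delta_{ij}$ and the $t_i$. Let $\mathcal N_0$ be their span over $\C[[q]]$.

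For twisted classes $a,b$ of total degree below $1$, we have in $\mathcal N$
\[
0=a\bullet b=\sum_c\cor{a,b,c}\,c^*+\sum_{l=1}^n t_l\;q\frac{d}{dq}\cor{a,b,e_l},
\]
where $c$ runs over the twisted basis classes and $c^*$ is the dual class. Taking $(a,b)=(\Delta_{i1},\Delta_{i,j-1})$ gives $\Delta_{ij}\in q\mathcal N_0$ for $j\geq2$. Next take $(a,b)=(\Delta_{i'1},\Delta_{i''1})$ with $\{i,i',i''\}=\{1,2,3\}$, and divide by $q$. This gives
\[
a_i\Delta_{i,a_i-1}+t_i\in q\mathcal N_0\quad\text{if } i\leq n,\qquad 2\Delta_{31}\in q\mathcal N_0\quad\text{if } i=3>n.
\]
For $i\le n$ we also have $\Delta_{i1}=0$ in $\mathcal N$. Thus $\mathcal N_0=q\mathcal N_0$, and $\mathcal N_0=0$ by Nakayama's lemma.
\end{proof}

\subsection{FJRW theory of the transposed polynomials}
Let $W$ be one of the ten polynomials of Theorem \ref{t1}\,a). The weights of $W^T$ form the vector $q^T=(1,1,1)E_W^{-1}$. The state space $H$ of $(W^T,G_{W^T})$ is a sum of sectors, one for each element of $G_{W^T}$. We label a sector by the \emph{phases} $\Theta\in[0,1)^3$ of that element. A sector is \emph{narrow} if no phase is zero; it is then one-dimensional, with a standard generator. The classes $\one$ and $\theta$ have phases $q^T$ and $(1,1,1)-q^T$. By \cite[Theorem 1.1]{K}, $H$ has Poincar\'e polynomial $P_\mu$, so the genus-$0$ correlators form a theory of type $\mu$.

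\subsubsection{Axioms and ring structure}
We use the following axioms \cite[Theorem 4.1.8]{FJR}. A correlator with phases $\Theta^1,\dots,\Theta^m$ vanishes unless the degrees
\[
\deg|\cL_j|=(m-2)q_j^T-\sum_\nu\Theta_j^\nu
\]
of the three line bundles are integers. For standard generators of narrow sectors we have two further rules.
\begin{itemize}
\item (Concavity) If no $\cL_j$ has a section on any curve, the virtual class is the Euler class of the dual of $R^1\pi_*\bigoplus\cL_j$. A $3$-point correlator with degrees $(-1,-1,-1)$ thus equals $1$.
\item (Index zero) A $3$-point correlator with degrees $(-1,-2,0)$ equals $-a$ if $W^T$ contains the monomial $X_2X_3^a$.
\end{itemize}

Call $\Theta-q^T\in(\Q/\Z)^3$ the \emph{charge} of a sector. Let $e_i$ span the sector whose charge $\chi_i$ is the $i$-th row of $E_W^{-1}$. These sectors are narrow, and we take their standard generators, with one exception. For
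\[
W_{\rm ch}=X_1^2X_2+X_2^2X_3+X_3^3,
\]
the class $e_1$ is a multiple of the form $X_2\,dX_1\wedge dX_2$ in the sector $(0,0,1/3)$.

Give $X_i,t_i,z$ the charges $\chi_i,-\chi_i,0$. By the integrality axiom, $\bullet$ and $\Phi$ preserve charge. The monomials of $f$ have charge $0$, while $\theta$ has charge $-2q^T\neq0$.

Krawitz \cite[Theorem 4.1]{K} proved that $X_i\mapsto e_i$ defines an isomorphism of algebras
\begin{equation}\label{eq:ring}
\Jac_f\cong H
\end{equation}
when $W^T$ has no variable of weight $1/2$, apart from a separate square. This covers all ten polynomials except $W_{\rm ch}$, which is treated in Lemma \ref{lem:chain}.

\subsubsection{Four-point correlators}
The next formula has the shape of Witten's formula for $r$-spin curves \cite{Wi}.

\begin{lemma}\label{lem:four}
Consider four standard narrow generators. Suppose that $\deg|\cL_i|=-2$, that the other two degrees are $-1$, and that $\Theta_j^\nu+\Theta_j^{\nu'}\geq q_j^T$ for all $j$ and all $\nu\neq\nu'$. Then their correlator is
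\[
\min_\nu\,\min\bigl(\Theta_i^\nu-q_i^T,\ 1-\Theta_i^\nu\bigr).
\]
\end{lemma}

\begin{proof}
On the component of a nodal curve carrying the markings $\nu,\nu'$, the degree of $|\cL_j|$ is $\lfloor q_j^T-\Theta_j^\nu-\Theta_j^{\nu'}\rfloor\leq0$. If it is $0$, then $\cL_j$ has trivial monodromy at the node and negative degree on the other component. In every case there are no sections. By concavity, the correlator is the degree of $\operatorname{ch}_1R\pi_*\cL_i$ over $\overline{\mathcal M}_{0,4}$.

Put $w=q_i^T$, and let $x_1\leq\dots\leq x_4$ be the phases $\Theta_i^\nu$, so that $\sum x_\nu=2+2w$. The phases at the three boundary points are $\pm u_\nu$ modulo $\Z$, where $u_\nu=|x_1+x_\nu-1-w|\le1$ for $\nu=2,3,4$. With $B_2(x)=x^2-x+\frac16$, Chiodo's formula \cite[Theorem 1.1.1]{Ch} gives
\[
\tfrac12\Bigl(B_2(w)-\sum B_2(x_\nu)+\sum B_2(u_\nu)\Bigr)=\tfrac12(1-w-u_2-u_3-u_4),
\]
because $\sum u_\nu^2=\sum x_\nu^2-(1+w)^2$. Since $u_2+u_3=x_4-x_1$, this equals $\min(x_1-w,1-x_4)$.
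\end{proof}

Decompose $f$ into indecomposable \emph{summands} in disjoint sets of variables.

\begin{lemma}\label{lem:nonzero}
Every summand of $f$ contains a monomial $M$ with $L(M)\neq0$. For $W_{\rm ch}$ we have $L(X_2^2X_3)=L(X_3^3)=1/4$.
\end{lemma}

\begin{proof}
We use \eqref{eq:L} and Lemma \ref{lem:four}. For a Fermat summand $X_i^a$ of $W$, the $i$-th phases in $\cor{e_i,e_i,e_i^{a-2},\theta}$ are $(2,2,a-1,a-1)/a$, which gives $1/a$.

Table \ref{tab:phases} treats the other summands with $n=2$. By \eqref{eq:ring}, the monomial $h=M/X_1^2$ evaluates to a nonzero multiple of a narrow generator. Lemma \ref{lem:four} applies to $\cor{e_1,e_1,h(e),\theta}$ with $i=1$, and gives that multiple of $q_1^T$.

\begin{table}[ht]
\centering
\caption{Phases, multiplied by $N$}\label{tab:phases}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$W$&$M$&$N$&$q^T$&$e_1$&$h(e)$\\ \hline
$X_1^3X_2+X_2^3X_1+X_3^2$&$X_1^3X_2$&$8$&$(2,2,4)$&$(5,1,4)$&$(4,4,4)$\\
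$X_1^3X_2+X_2^4+X_3^2$&$X_1^3X_2$&$12$&$(4,2,6)$&$(8,1,6)$&$(8,4,6)$\\
$X_1^3X_2+X_2^2X_3+X_3^2$&$X_1^3X_2$&$12$&$(4,4,4)$&$(8,2,5)$&$(8,8,2)$\\
$X_1^3X_3+X_2^3+X_3^2$&$X_1^6$&$6$&$(2,2,2)$&$(4,2,1)$&$(4,2,4)$\\
$X_1^4X_2+X_2^3+X_3^2$&$X_1^4X_2$&$12$&$(3,3,6)$&$(6,2,6)$&$(9,5,6)$\\ \hline
\end{tabular}
\end{table}

Two cubics remain. In the same notation, their phases are
\[
\begin{array}{l|c|cccc}
W&N&q^T&e_1&e_2&e_3\\ \hline
X_1^2X_2+X_2^2X_3+X_3^2X_1&9&(3,3,3)&(7,1,4)&(4,7,1)&(1,4,7)\\
W_{\rm ch}&12&(6,3,3)&(0,0,4)&(6,9,1)&(6,3,7)
\end{array}
\]
Let $e_1^*,e_2^*,e_3^*$ be the dual basis of $H^{2/3}$; these classes lie in the inverse sectors. As in \cite{MS}, we pass to concave correlators by WDVV. For $l\ne2$ we have $e_le_l^*=\theta$ and $e_2e_l^*=0$, so \eqref{eq:wdvv} gives
\[
L(X_2^2X_3)=\cor{e_le_2,e_l^*,e_2,e_3}-\cor{e_2^2,e_l^*,e_l,e_3}.
\]
For the first cubic, the axioms give $e_1e_2=e_3^*$ and $e_2^2=-2e_2^*$. With $l=1$,
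\[
L(X_2^2X_3)=\cor{e_3^*,e_1^*,e_2,e_3}+2\cor{e_2^*,e_1^*,e_1,e_3}=\tfrac19+\tfrac29.
\]
For $W_{\rm ch}$, they give
\begin{equation}\label{eq:chain}
e_2e_3=e_3^*,\qquad e_3^2=e_2^*,\qquad e_2^2=-3e_2^*.
\end{equation}
With $l=3$,
\[
L(X_2^2X_3)=\cor{e_3^*,e_3^*,e_2,e_3}+3\cor{e_2^*,e_3^*,e_3,e_3}=0+\tfrac3{12}.
\]
In both sums, Lemma \ref{lem:four} is applied with $i=2$ and then $i=3$. It also gives $L(X_3^3)=\cor{e_3,e_3,e_3,\theta}=1/4$ for $W_{\rm ch}$.
\end{proof}

\begin{lemma}\label{lem:chain}
For a suitable scaling of $e_1$, the isomorphism \eqref{eq:ring} holds for $W_{\rm ch}$.
\end{lemma}

\begin{proof}
Here $\chi_1$ has order $12$, and $e_1,e_2,e_3,\theta$ have charges $\chi_1,-2\chi_1,4\chi_1,6\chi_1$. Put $\alpha=\cor{e_1,e_1,e_3}$. Conservation of charge gives
\[
e_2\bullet e_1\in\C t_1,\qquad e_3\bullet e_1=\alpha e_1^*,\qquad e_1^2=\alpha e_3^*.
\]
By \eqref{eq:chain} and Lemma \ref{lem:nonzero}, it also gives
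\[
e_2\bullet e_2+3\,e_3\bullet e_3=L(X_2^2X_3+3X_3^3)\,t_3=t_3.
\]
Multiplying by $e_1$, we get $t_3e_1\equiv3\alpha\,e_3\bullet e_1^*$ modulo $t_1$. Hence $\alpha\neq0$, and we scale $e_1$ so that $\alpha=-2$. Then the $e_i$ generate $H$ and satisfy the Jacobian relations $e_1e_2=e_1^2+2e_2e_3=e_2^2+3e_3^2=0$. Both algebras have dimension $8$.
\end{proof}

\subsubsection{The superpotential}
We can now treat the ten polynomials together.

\begin{lemma}\label{lem:FJRW}
The FJRW theory is free. Its superpotential is obtained from $f$ by rescaling the variables, and $L$ vanishes on the marginal monomials.
\end{lemma}

\begin{proof}
By \eqref{eq:ring}, $\Phi(\p_if)$ vanishes at $t=0$. By degree, it is a combination of the $t_j$ and, if $\mu=10$ and $i=1$, of $t_2e_1$. The classes $e_j$, together with $e_1^2$ if $\mu=10$, are linearly independent. The sectors of the $e_j$ are one-dimensional, so all these classes have different charges. As $\p_if$ has charge $-\chi_i$, we conclude that
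\[
\Phi(\p_if)=c_it_i,\qquad c_i=L(X_i\p_if).
\]
By \eqref{eq:closed}, $(c_i-c_j)\Phi(\p_i\p_jf)=0$. For $i\neq j$ the degree of $\p_i\p_jf$ is below $2/3$, where $\Phi$ is injective by \eqref{eq:ring}. So $c_i$ is constant on each summand of $f$.

The polynomials $X_i\p_if$ belonging to a summand span the same space as its monomials. By Lemma \ref{lem:nonzero}, the constant is therefore nonzero, and the theory is free. Its superpotential is obtained by multiplying each summand by $-1/c_i$. Since the exponent matrix is invertible, this is a rescaling of the variables.

Finally, $L$ vanishes on monomials of nonzero charge, and a marginal monomial has the charge of $\theta$.
\end{proof}

\section{\texorpdfstring{The limit at $\si=0$}{The limit at zero}}\label{sec:zero}

\subsection{The superpotential of the B-model}
The Taylor expansion of Saito's structure at $(\si,0)$, in flat coordinates, is a theory of type $\mu$. Let $X_1,\dots,X_n$ now be any homogeneous coordinates, possibly depending on $\si$. In these coordinates write $f_\si=V(X)$ and $\omega=dX/y$. Let $\p$, also denoted by a dot, be a nonzero vector field on the $\si$-line.

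\begin{lemma}\label{lem:B}
With $e_i$ the class of $X_i$, this theory is free with superpotential $V$. Moreover, $L(\dot V)=\dot y/y$, and
\begin{equation}\label{eq:marginal}
(z\nabla^{\rm LC}_\p+\p\,\bullet)\,\Phi_0(p)=\Phi_0\bigl(z\dot p+\dot Vp-zL(\dot V)p\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Every monomial of degree at most $1/3$ is among the $\phi_\alpha$, so $V+\sum t_iX_i$ is a subfamily of $F$. The homogeneous flat coordinates centered at $(\si,0)$ have degree at most $1$, and $\deg t_i\geq2/3$. So they restrict to linear functions of $t$, and this subfamily is the subspace $\sum t_ie_i$.

By (S3), the period map sends $\Phi(p)$ to $[p\,\omega]\in\B(V+\sum t_iX_i)$. There $[(\p_iV+t_i)\omega]=0$, so $\Phi(\p_iV)=-t_i$. At $t=0$, (S3) and \eqref{eq:GM} give \eqref{eq:marginal} with $\dot y/y$ in place of $L(\dot V)$. For $p=1$ the left side does not contain $z$. Hence $L(\dot V)=\dot y/y$.
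\end{proof}

\subsection{Proof of Theorem \ref{t1}}
For a), rescale the variables so that $f$ becomes the FJRW superpotential of Lemma \ref{lem:FJRW}. Apply Lemma \ref{lem:B} at $\si=0$, with $\p=\p_\si$. The polynomial $\dot V$ is a nonzero multiple of a marginal monomial. We have $L(\dot V)=0$ in the FJRW theory, and $L(\dot V)=\pi_A'(0)/\pi_A(0)=0$ in Saito's theory. By Lemmas \ref{lem:potential} and \ref{lem:unique}, the genus-$0$ correlators agree up to a common factor. Scaling $A$ removes this factor, and Lemma \ref{lem:genus} gives all genera.

For b), let $W$ be any ISES. The weights $q_i^T$ are positive with sum $1$; choose $i$ with $q_i^T\le1/3$. The $i$-th column of $E_W^{-1}$ gives the phases of a diagonal symmetry $\gamma$ of $W$, with
\[
\det\gamma=\exp(2\pi\sqrt{-1}\,q_i^T)\neq\pm1.
\]
The induced automorphism of $E_0$ multiplies the holomorphic form by $\det\gamma$. So $j(0)=1728$ if $q_i^T=1/4$, and $j(0)=0$ otherwise.

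The symmetry multiplies the Hessian of $W$, and hence $\phi$, by $\zeta=(\det\gamma)^{-2}\neq1$. It maps $E_{\zeta\si}$ to $E_\si$, and
\[
\pi_{\gamma A}(\si)=\det\gamma\cdot\pi_A(\zeta\si).
\]
Let $A\ne0$ annihilate $H^{0,1}(E_0)$. Then $\pi_A(0)\neq0$ and $\gamma A$ is proportional to $A$, so $\gamma A=\det\gamma\cdot A$. Thus $\pi_A(\zeta\si)=\pi_A(\si)$, and $\pi_A'(0)=0$. In other words, the cycle prescribed at $\si=0$ spans the annihilator of $H^{0,1}(E_0)$.

This description is preserved by homogeneous changes of variables. By (S1) and the last paragraph of Section \ref{sec:saito}, the limit at $\si=0$ depends only on $(\mu,j(0))$. The Fermat polynomials realize the pairs $(8,0)$, $(9,1728)$ and $(10,0)$. The polynomials
\[
W_{\rm ch},\qquad X_1^3X_2+X_2^4+X_3^2,\qquad X_1^4X_2+X_2^3+X_3^2
\]
realize the other three. All six are covered by a), so $\si=0$ is always an FJRW point.

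Conversely, the limit determines the algebra $\Jac_W$. By the Mather--Yau theorem \cite{MY}, this algebra determines the singularity $W=0$, and therefore $\mu$ and $j(0)$. \qed

\section{The remaining limits and the Fermat singularities}\label{sec:global}

\subsection{GW points}
We use the GW superpotential to construct the mirror map.

\begin{lemma}\label{lem:cusp}
For any ISES and any marginal monomial, every pole $\si_0\in\PP^1$ of $j$ is a GW point for $\PP^1_{a_1,a_2,a_3}$.
\end{lemma}

\begin{proof}
Let $\K$ be the algebraically closed field of formal Puiseux series in $q$, with derivation $\p=q\,d/dq$. By Lemmas \ref{lem:GW} and \ref{lem:potential}, the GW theory has a superpotential $V\in\K[X]$.

\emph{Step 1: the divisor direction.} The operator $D_0=z\p+\theta\bullet$ commutes with the $t_i$ and, by the divisor equation, with the $D_i$. Write $\theta=\Phi(U-\ell z)$ with $U\in\K[X]$ and $\ell\in\K$. Then $U(e)=\theta$, $\ell=L(U)$, and
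\[
D_0\Phi(p)=\Phi(z\dot p+Up-z\ell p).
\]
For $p=\p_iV$ the left side is $-t_i\theta$. By \eqref{eq:t} this equals $\Phi(z\p_iU+Up-z\ell p)$. Hence $\p_iU=\p_i\dot V$ for all $i$, so $U=\dot V$. Thus \eqref{eq:marginal} holds in the GW theory too, with $D_0$ on the left.

Under $\B(V)\cong H\otimes\K[z]$, the operator $D_0$ becomes $z(\nabla_\p-\ell)$. At $t=0$ we have $D_0\one=\theta$ and $D_0\theta=0$. So the monic operator of least order annihilating $[dX]\in\B(V)$ is $(\nabla_\p-\ell)^2$.

\emph{Step 2: the period.} Since $\dot V(e)=\theta\ne0$, the invariant $j(V)$ is nonconstant. Choose $\si(q)\in\K$ with $j(\si(q))=j(V)$. By (S1), there are homogeneous coordinates over $\K$ in which $f_{\si(q)}$ becomes $V$. The original volume form becomes $\kappa\,dX$ with $\kappa\in\K^*$.

Let $\pi$ be a period which is a Puiseux series at the limit point $\si(0)\in\PP^1$. By (S2) and Step 1, the element $y=\pi(\si(q))/\kappa$ of $\K$ satisfies $(\p-\ell)^2y=0$. In fact
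\begin{equation}\label{eq:y}
\dot y=\ell y.
\end{equation}
Otherwise $v=\dot y-\ell y$ would be nonzero and $\p(y/v)=1$, whereas the image of $\p$ contains no nonzero constant.

The solutions of \eqref{eq:y} form a space of dimension at most $1$. So not all periods are Puiseux series at $\si(0)$, and (S2) shows that $j(V)$ has a pole at $q=0$. We may therefore choose the branch $\si(q)$ with $\si(0)=\si_0$. The period $\pi_A$ of the vanishing cycle is a Puiseux series there. Hence $\omega=dX/y$, with $\dot y/y=\ell=L(\dot V)$.

\emph{Step 3: the comparison.} In the coordinates $(\si,s)$, Saito's product, pairing, Levi-Civita connection and period map have coefficients in $\C(\si,\pi_A,\pi_A')[s]$. So we may substitute $\si=\si(q)$ in them and in their derivatives. This gives a theory over $\K$, to which Lemma \ref{lem:B} applies with the same proof. By Step 2 and Lemma \ref{lem:potential}, it has the same $V$ and $L$ as the GW theory.

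Let $\Psi$ be the isomorphism of Lemma \ref{lem:unique}. Since \eqref{eq:marginal} holds on both sides, $\Psi$ intertwines $z\p+\theta\bullet$ with $z\nabla^{\rm LC}_\p+\p\,\bullet$. It therefore sends the Chen--Ruan basis to a flat frame, and $\theta$ to the vector field $\p=\dot\si\,\p_\si$. In particular, $\log q$ is a flat coordinate. Both pairings are flat, so the factor relating them is a complex number. We absorb it into $A$.

\emph{Step 4: convergence.} Let $u$ be a local coordinate at $\si_0$. The substitution $u=u(q)$ identifies $\K$ with the field of formal Puiseux series in $u$. The flat frame is a formal fundamental matrix of a linear differential system with convergent Puiseux coefficients. Pass to a root of $u$, and make the gauge transformation given by a long truncation of this matrix. The new system has no pole, so the matrix converges.

In particular $\dot\si$ converges. Since $d\log q=d\si/\dot\si$, the mirror map $q$ is a convergent Puiseux series in $u$. The identities of Step 3 are thus identities of convergent series, and Lemma \ref{lem:genus} extends them to all genera.
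\end{proof}

\subsection{Proof of Theorem \ref{t2}}
The three Fermat families have the following classical $j$-invariants.
\[
\begin{array}{l|l}
W_\si&j(\si)\\ \hline
X_1^3+X_2^3+X_3^3+\si X_1X_2X_3&\si^3(216-\si^3)^3/(27+\si^3)^3\\
X_1^4+X_2^4+X_3^2+\si X_1^2X_2^2&16(12+\si^2)^3/(4-\si^2)^2\\
X_1^6+X_2^3+X_3^2+\si X_1^4X_2&6912\,\si^3/(27+4\si^3)
\end{array}
\]
The singular members are the zeros of the denominators. These points, and $\si=\infty$ in the first two families, are poles of $j$. They are GW points by Lemma \ref{lem:cusp}. The points $\si=0$ are covered by Theorem \ref{t1}.

There remains $\si=\infty$ in the third family. Replacing $X_1$ by $\si^{-1/4}X_1$ turns $W_\si$ into
\[
X_1^4X_2+X_2^3+X_3^2+uX_1^6,\qquad u=\si^{-3/2},
\]
a marginal family of another ISES. Its periods are $\si^{1/4}\pi_A$. The monodromy sends $u$ to $-u$, so the prescribed eigenvector gives an even function of $u$. This is the cycle prescribed at $u=0$. By Theorem \ref{t1}, the point $\si=\infty$ is an FJRW point for the ISES $X_1^4+X_1X_2^3+X_3^2$, with $(\mu,j)=(10,1728)$.

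Theorem \ref{t1}\,b) now classifies the FJRW points. The GW points are classified by $\mu$, the dimension of the state space. Finally, no GW point is isomorphic to an FJRW point. At $q=0$, every genus-$0$ four-point correlator containing the socle class $\theta$ vanishes by the divisor equation. At an FJRW point some such correlator is nonzero, by \eqref{eq:L} and Lemma \ref{lem:nonzero}. \qed

\end{document}
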